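# Quaternionic Serre weights via lattices in φ-modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a simpler proof of the theorem of Gee and Savitt on the weights of a mod $p$ Galois representation for definite quaternion algebras ramified above $p$, including their explicit list of weights. Granting standard patching and the theory of Kisin modules, both statements come down to short arguments about lattices in a split étale $\varphi$-module.

## 1. Introduction

Fix an odd prime $p$, a totally real field $F$, and a modular representation $\bar\rho:G_F\to\mathrm{GL}_2(\overline{\mathbb F}_p)$. Gee and Savitt [GS] study the set $W(\bar\rho)$ of weights in which $\bar\rho$ occurs on definite quaternion algebras ramified at all places above $p$. Their main theorem [GS, Thm. 8.3] identifies it, up to a few exceptional weights, with a set $W^?(\bar\rho)$ defined by local lifts. They also compute $W^?(\bar\rho)$ when $\bar\rho$ is semisimple above $p$ [GS, Thms. 7.1, 7.2]. We reprove these results under the same hypotheses, as Theorems 7.4 and 6.1 and Corollary 6.2.

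The case $F=\mathbb Q$ goes back to Khare [Kh]. Chen and Wang [CW] describe the weights in terms of those for $\mathrm{GL}_2$, when $p$ is unramified and $\bar\rho$ is generic.

In [GS] the main theorem is deduced from Gee's theorem on modular lifts of prescribed type [G2, Cor. 3.1.7]. We do not use that theorem. What allows it to change the type at $p$ is the connectedness of a non-ordinary locus, proved by matrix calculations in [K1, §2.5] and [G1] and generalised in [I] and [H]. We obtain the connectedness we need from one inclusion of lattices, $\varphi(\Lambda^+)\subset\Lambda^-$. We then apply the method of Khare and Wintenberger [KW], as [G2] does. We keep the behaviour away from $p$ fixed, so no level raising or lowering is needed.

For the explicit list, [GS] use Breuil modules, strongly divisible modules, and a long combinatorial induction in the irreducible case. We instead take the intersection of a lattice with one summand of a split $\varphi$-module, and its projection to that summand, and splice the two at a single index.

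The general theorems that we quote are:

- the classification of Barsotti–Tate representations, and Kisin's resolution of their deformation rings;
- patching on a component that already contains a modular point;
- dimension formulas for deformation rings;
- base change, Jacquet–Langlands and local-global compatibility.

All of these also underlie the original proof. No result of [GS] is assumed.

Sections 2 and 3 fix notation and relate weights to lifts. Sections 4 to 6 establish the explicit list. Section 7 proves the main theorem and can be read directly after section 3.

## 2. Notation and assumptions

We follow the conventions of [GS]. Thus uniformisers correspond to geometric Frobenius elements, and $\epsilon$ denotes the cyclotomic character or its reduction. Coefficients lie in a finite extension $E/\mathbb Q_p$, enlarged when necessary, with integers $\mathcal O$ and residue field $\mathbb F$. Let $\xi$ be the Teichmüller lift of $\epsilon^{-1}\det\bar\rho$, and put $\bar\rho_v=\bar\rho|_{G_{F_v}}$. We assume:

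**(TW)** $\bar\rho|_{G_{F(\zeta_p)}}$ is absolutely irreducible, and $[F(\zeta_5):F]=4$ if $p=5$ and $\bar\rho$ has projective image $\mathrm{PGL}_2(\mathbb F_5)$.

Let $D/F$ be a totally definite quaternion algebra whose set $\Sigma$ of finite ramified places contains all $v\mid p$. Let $\Pi_v$ be a uniformiser of $D_v$, and $q_v$ the order of the residue field of $F_v$. A *weight* is a character $\sigma=\otimes\sigma_v$ of $\prod_{v\mid p}\mathcal O_{D,v}^\times$ with values in $\mathbb F^\times$. We write $\tilde\sigma_v$ for the Teichmüller lift of $\sigma_v$, also viewed as a tame character of $I_{F_v}$ by class field theory. We say $\sigma_v$ has *type I* if $\sigma_v^{q_v}\ne\sigma_v$, and *type II* otherwise.

Given a level $U=\prod U_v$, a character $\lambda$ of $\prod_{v\mid p}U_v$, and a compatible central character $\nu$, let $S_{\lambda,\nu}(U,A)$ be the space of functions
$$h:D^\times\backslash(D\otimes\mathbb A_F^\infty)^\times\to A,\qquad h(gkz)=\lambda(k)^{-1}\nu(z)h(g)\quad(k\in U,\ z\text{ central}).$$
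We always shrink $U$ outside $\Sigma$ so that the stabilisers of the double cosets are trivial modulo $F^\times$. Then $S_{\lambda,\nu}(U,\mathcal O)$ is free over $\mathcal O$, and
$$S_{\lambda,\nu}(U,\mathcal O)\otimes\mathbb F=S_{\bar\lambda,\bar\nu}(U,\mathbb F).\tag{2.1}$$

By definition, $\sigma\in W(\bar\rho)$ if the Hecke eigenvalues of $\bar\rho$ occur in $S_{\sigma,\bar\nu}(U,\mathbb F)$ for some $D$, $\bar\nu$ and $U$ with $U_v=\mathcal O_{D,v}^\times$ for $v\in\Sigma$. As in [GS, §2], our standing assumption that $\bar\rho$ is *modular* means that $W(\bar\rho)\neq\emptyset$.

## 3. Weights and lifts of tame type

**Definition 3.1.** A *$\sigma_v$-lift* is a potentially semistable lift of $\bar\rho_v$ with Hodge–Tate weights $\{0,1\}$, determinant $\xi\epsilon$, and inertial type $\tilde\sigma_v\oplus\tilde\sigma_v^{q_v}$. In type II we also require that it not be potentially crystalline. The set $W^?(\bar\rho)$ consists of those $\sigma$ for which a $\sigma_v$-lift exists at every $v\mid p$.

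In type I, Frobenius interchanges the two characters of the type. So a $\sigma_v$-lift has irreducible Weil–Deligne representation, and is potentially Barsotti–Tate.

By a *form* we mean an automorphic representation $\pi$ of some $D^\times$, trivial at infinity, such that $\rho_\pi$ lifts $\bar\rho$, $\det\rho_\pi=\xi\epsilon$, and $\pi_v$ is an unramified character for $v\in\Sigma$, $v\nmid p$. For $v\mid p$, the local Langlands and Jacquet–Langlands correspondences [BH] and local-global compatibility [K3] give two facts:

- $\pi_v$ contains $\tilde\sigma_v^{-1}$ if and only if $\rho_\pi|_{G_{F_v}}$ is a $\sigma_v$-lift. Such $\pi_v$ correspond to depth zero supercuspidals in type I, and to twists of Steinberg in type II.
- If $\dim\pi_v>1$, the Weil–Deligne representation of $\rho_\pi|_{G_{F_v}}$ is irreducible.

**Lemma 3.2.** *We have $\sigma\in W(\bar\rho)$ if and only if there is a form $\pi$ such that $\rho_\pi|_{G_{F_v}}$ is a $\sigma_v$-lift for all $v\mid p$.*

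*Proof.* Apply (2.1) to the Teichmüller lifts of $\sigma$ and $\bar\nu$, and localise at the maximal ideal attached to $\bar\rho$. This shows that $\sigma\in W(\bar\rho)$ exactly when some form contains $\tilde\sigma^{-1}$. Now use the first fact. ∎

**Lemma 3.3.** *If $\sigma_v$ has type II and a $\sigma_v$-lift exists, then $\bar\rho_v\cong\mu\otimes\begin{pmatrix}\epsilon&*\\0&1\end{pmatrix}$ for a character $\mu$ of $G_{F_v}$ extending $\sigma_v$.*

*Proof.* Twist the lift by a finite order character extending $\tilde\sigma_v^{-1}$. It becomes semistable and non-crystalline with weights $\{0,1\}$. Such a representation is an unramified twist of an extension of $1$ by $\epsilon$, the stable line coming from the kernel of monodromy. ∎

## 4. Necessary conditions

### Kisin modules with descent data

In sections 4 to 6 we fix $v\mid p$ and assume $\bar\rho_v$ semisimple. We also fix $\sigma_v$ of type I, and write $\chi$ for its inertial character. Tame inertial characters are identified with their Teichmüller lifts.

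Let $F_v$ have ramification index $e$ and residue field of order $q=p^f$. Put
$$N=q^2-1,\qquad e'=eN,\qquad d=e'/(p-1).$$
Let $L/F_v$ be unramified quadratic, and let $K=L(\varpi)$, where $\varpi^N$ is a uniformiser of $F_v$. Then $\Gamma=\mathrm{Gal}(K/F_v)$ equals $I\rtimes\langle s\rangle$, where $I=\mathrm{Gal}(K/L)$ and the involution $s$ fixes $\varpi$. Adjoining compatible $p$-power roots of $\varpi^N$ to $F_v$ and $K$ gives fields $F_\infty$ and $K_\infty$, with $G_{F_v}=G_KG_{F_\infty}$.

Indices $i$ lie in $\mathbb Z/2f$. Composing $g\mapsto g(\varpi)/\varpi$ with the embeddings of the residue field of $K$ gives fundamental characters $\eta_i$ of $I$, numbered so that $\eta_i^p=\eta_{i-1}$. On inertia, $\epsilon=\eta_i^d$. Let $P_i\in\mathcal O[u^N]$ be the corresponding images of the Eisenstein polynomial of $\varpi$. They have degree $e'$, and $P_{i+f}=P_i$.

A *Kisin module* is a tuple $M=(M_i)$ of finite free $\mathcal O[[u]]$-modules with:

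- maps $\varphi:M_{i-1}\to M_i$, semilinear for $u\mapsto u^p$, whose linearisations have cokernel killed by $P_i$;
- an action of $\Gamma$ commuting with $\varphi$, where $g\in I$ acts on $M_i$ semilinearly for $u\mapsto\eta_i(g)u$, and $s:M_i\to M_{i+f}$ is linear.

*Étale $\varphi$-modules* are defined likewise over $\mathbb F((u))$, with bijective linearisations. We use the following standard results. For the descent data, which are added by functoriality, see [CEGS, §2] and [CL, §5].

**Theorem 4.1** (Fontaine, Kisin, Breuil).

1. *The functor $\mathcal M(V)=(\mathbb F_p((u))^{\rm sep}\otimes V^\vee)^{G_{K_\infty}}$ is an anti-equivalence from $\mathbb F$-representations of $G_{F_\infty}$ to étale $\varphi$-modules.*
2. *Stable $\mathcal O$-lattices $\rho$ in representations of $G_{F_v}$ that become Barsotti–Tate over $K$ are anti-equivalent to Kisin modules $M$, with $(M\otimes\mathbb F)[1/u]=\mathcal M(\rho\otimes\mathbb F)$* [K2, Thm. 2.2.7]. *The type of $\rho$ is dual to $M_i/uM_i$. In rank two, $\epsilon^{-1}\det\rho$ has finite order on inertia exactly when each $\det\varphi$ is a unit times $P_i$.*
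3. *Restriction from $G_K$ to $G_{K_\infty}$ is fully faithful on finite flat mod $p$ representations* [B, Thm. 3.4.3].

### Admissible sequences

Write $\bar\rho_v|_{G_L}$ as a sum of two characters, with restrictions $\psi,\psi'$ to inertia. These factor through $I$. If $\bar\rho_v$ is reducible, we use its summands over $G_{F_v}$, and then $\psi^q=\psi$. If it is irreducible, then $\psi'=\psi^q\ne\psi$.

As $\bar\rho_v|_{G_K}$ is unramified, $\mathcal M=\mathcal M(\bar\rho_v)$ is obtained from $(\overline{\mathbb F}_p\otimes\bar\rho_v^\vee)^{G_K}$ by extension of scalars. So the $\mathcal M_i$ have bases $w_i,w_i'$ such that:

- $\varphi(w_{i-1})\in\mathbb F^\times w_i$ and $\varphi(w'_{i-1})\in\mathbb F^\times w'_i$;
- $I$ acts on $w_i$ and $w_i'$ by $\psi^{-1}$ and $\psi'^{-1}$;
- $s$ sends $(w_i,w_i')$ to $(w_{i+f},w'_{i+f})$ in the reducible case, and to $(w'_{i+f},w_{i+f})$ in the irreducible case.

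**Definition 4.2.** A sequence of integers $(a_i)$ is *admissible* if, for all $i$,
$$\theta_i:=\psi\eta_i^{-a_i}\in\{\chi,\chi^q\}\qquad\text{and}\qquad r_i:=pa_{i-1}-a_i\in[0,e'].$$
It is *symmetric* if $a_{i+f}=a_i$ in the reducible case, or $a_{i+f}=d-a_i$ in the irreducible case.

We will often use that a periodic sequence $(a_i)$ is determined by $(pa_{i-1}-a_i)$.

**Proposition 4.3.** *If a $\sigma_v$-lift exists, then there is a symmetric admissible sequence, and*
$$\psi\psi'=\epsilon\chi^{q+1}.\tag{4.4}$$

*Proof.* Let $M\subset\mathcal M$ be the reduction of the Kisin module of the lift. Let $u^{a_i}w_i$ generate the intersection of $M_i$ with $\mathbb F((u))w_i$, and let $u^{b_i}w_i$ generate its projection to that line. Thus $b_i\le a_i$. Define $a_i',b_i'$ similarly. We get an exact sequence
$$0\to\langle u^{a_i}w_i\rangle\to M_i\to\langle u^{b_i'}w_i'\rangle\to0$$
compatible with $\varphi$ and $I$, and a second one with the two lines interchanged.

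Now $\det\varphi$ has valuation $e'$, and $M_i/uM_i\cong\chi^{-1}\oplus\chi^{-q}$. Hence $a$ and $b$ are both admissible, and $a_i+b_i'=a_i'+b_i=d$. The action of $I$ on $u^dw_i\wedge w_i'$ gives (4.4). In the reducible case $a$ is symmetric, because $s$ preserves $M$.

In the irreducible case $s$ gives $a'_i=a_{i+f}$, so $b_i=d-a_{i+f}$. We claim that
$$pb_{j-1}\ge a_j\quad\text{for some }j.$$
The two projections identify $Q_i=M_i/\langle u^{a_i}w_i,u^{a_i'}w_i'\rangle$ with each of
$$\langle u^{b_i}w_i\rangle/\langle u^{a_i}w_i\rangle\qquad\text{and}\qquad\langle u^{b'_i}w'_i\rangle/\langle u^{a'_i}w'_i\rangle,$$
compatibly with $\varphi$ and $I$. So the submodule generated by $\varphi(Q_{i-1})$ is both $u^{pb_{i-1}-b_i}Q_i$ and $u^{pb'_{i-1}-b'_i}Q_i$. If the claim fails, this submodule is nonzero for every $i$. Then the two exponents agree, and $b=b'$. The action of $I$ on $Q_i/uQ_i$ now gives $\psi=\psi'$, a contradiction.

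Put $y_i=a_i$ for $i=j,\dots,j+f-1$, and $y_i=b_i$ otherwise. This sequence is symmetric, and admissibility needs checking only at the two joins. There
$$0\le r_j=pb_{j-1}-a_j\le pb_{j-1}-b_j\le e',\qquad r_{j+f}=e'-r_j.\qquad∎$$

## 5. Local lifts

The matrices below are adapted from [GS, §6]. For a Kisin module we need only check their determinants and their equivariance.

**Proposition 5.1.** *If (4.4) holds and there is a symmetric admissible sequence $a$, then a $\sigma_v$-lift exists.*

*Proof.* Put $m_i=u^{a_i}w_i$ and $m_i'=u^{d-a_i}w_i'$. By (4.4), $I$ acts on these by $\theta_i^{-1}$ and $\theta_i^{-q}$. By symmetry, $s$ carries $\{m_i,m_i'\}$ to $\{m_{i+f},m'_{i+f}\}$. For some $\alpha_i,\alpha_i'\in\mathbb F^\times$ we have
$$\varphi(m_{i-1})=\alpha_iu^{r_i}m_i,\qquad\varphi(m'_{i-1})=\alpha_i'u^{e'-r_i}m_i'.$$

Let $M_i$ be free over $\mathcal O[[u]]$ on $m_i,m_i'$, with $\Gamma$ acting by the same formulas, and lift $\alpha_i,\alpha_i'$ to $\mathcal O^\times$. For $1\le i\le f$ we lift $\varphi$ as follows. Note that $\theta_i=\theta_{i-1}\eta_i^{r_i}$.

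If $\theta_{i-1}=\theta_i$, then $N\mid r_i$. Factor $P_i=GH$ into monic polynomials in $u^N$ with $\deg_u G=r_i$, and set
$$\varphi(m_{i-1})=\alpha_iGm_i,\qquad\varphi(m'_{i-1})=\alpha_i'Hm_i'.$$
If $\theta_{i-1}=\theta_i^q$, put $z=(u^{e'}-P_i)/\sqrt p\in\sqrt p\,\mathcal O[u^N]$, and set
$$\varphi(m_{i-1})=\alpha_i(u^{r_i}m_i+\sqrt p\,m_i'),\qquad\varphi(m'_{i-1})=\alpha_i'(zm_i+u^{e'-r_i}m_i').$$
In both cases $\varphi$ commutes with $I$, has the right reduction, and has determinant $\alpha_i\alpha'_iP_i$. Define $\varphi$ at the other $f$ indices by conjugating with $s$.

Theorem 4.1 gives a potentially Barsotti–Tate $\rho$ of type $\chi\oplus\chi^q$, with a $G_{F_\infty}$-isomorphism $\rho\otimes\mathbb F\cong\bar\rho_v$. Both sides are finite flat over $K$, the right side because it is unramified there. So the isomorphism is also $G_K$-equivariant, and hence $G_{F_v}$-equivariant.

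Finally, $\det\rho/\xi\epsilon$ is unramified with trivial reduction. As $p$ is odd, an unramified twist with trivial reduction removes it. ∎

## 6. The explicit set of weights

Write $\chi=\prod\eta_i^{c_i}$ with $0\le c_i\le p-1$, and put
$$k_i=\sum_{j=0}^{2f-1}p^jc_{i-j},\qquad\delta_i=k_{i+f}-k_i.$$
Then $\chi=\eta_i^{k_i}$, $\chi^q=\eta_i^{k_{i+f}}$ and $pk_{i-1}-k_i=Nc_i$. Also $0<|\delta_i|<N$, and $\delta_i$ has the sign of the first nonzero $c_{i+j+f}-c_{i+j}$ with $j\ge1$.

For $J\subset\mathbb Z/2f$, put $c_i^J=c_i$ if $i\in J$, and $c_i^J=c_{i+f}$ otherwise. Put $\delta_i^J=(\mathbf 1_J(i)-\mathbf 1_J(i+1))\delta_i$. Call a sequence of integers $(x_i)$ *allowable* for $J$ if
$$0\le Nx_i+\delta_i^J\le e'\quad\text{for all }i.$$
This means that $0\le x_i\le e$, with $e$ excluded if $\delta_i^J>0$ and $0$ excluded if $\delta_i^J<0$. It is the notion used in [GS].

**Theorem 6.1.** *Let $\bar\rho_v$ be semisimple and $\sigma_v$ of type I. A $\sigma_v$-lift exists if and only if $\det\bar\rho_v|_{I_{F_v}}=\epsilon\chi^{q+1}$ and*
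$$\psi=\prod_{i\in\mathbb Z/2f}\eta_i^{c_i^J+x_i}$$
*for some $J$ and allowable $x$ such that, for all $i$:*

- *in the reducible case, $J$ contains exactly one of $i$ and $i+f$, and $x_{i+f}=x_i$;*
- *in the irreducible case, $J+f=J$ and $x_i+x_{i+f}=e$.*

*If $e\ge p-1$, the determinant condition alone suffices.*

In the reducible case the formula reads $\psi=\prod_{i\in J}\omega_i^{c_i}\prod_{i=0}^{f-1}\omega_i^{x_i}$, where $\omega_i=\eta_i\eta_{i+f}$. In the irreducible case it implies the determinant condition. So this is [GS, Thm. 7.1].

*Proof.* Assume (4.4). By Propositions 4.3 and 5.1, we must describe the symmetric admissible sequences.

Record a choice of the $\theta_i$ by $J=\{i:\theta_{i-1}=\chi\}$. Write $\theta_i=\eta_i^{t_i}$, where $t_i=k_i$ if $i+1\in J$ and $t_i=k_{i+f}$ otherwise. Then $pt_{i-1}-t_i=Nc_i^J-\delta_i^J$.

The relation $pn_{i-1}-n_i=Nl_i$ is equivalent to $n_i=\sum_{j=0}^{2f-1}p^jl_{i-j}$. It gives a bijection between integer sequences $n$ with $\psi=\eta_i^{n_i}$ for all $i$, and integer sequences $l$ with $\psi=\prod\eta_i^{l_i}$. Setting $a=n-t$ and $x=l-c^J$, we find
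$$r_i=Nx_i+\delta_i^J.$$
So admissible sequences correspond to pairs $(J,x)$ with $x$ allowable that satisfy the product formula.

In the reducible case, $a$ is symmetric exactly when $\theta_{i+f}=\theta_i^q$ and $r_{i+f}=r_i$. In the irreducible case, symmetry gives $\theta_i\theta_{i+f}^q=\psi^{q+1}\epsilon^{-1}=\chi^{q+1}$. So there $a$ is symmetric exactly when $\theta_{i+f}=\theta_i$ and $r_i+r_{i+f}=e'$. Since $\delta_{i+f}=-\delta_i$, these are the stated conditions on $(J,x)$.

Now let $e\ge p-1$, and suppose $\bar\rho_v$ is reducible. Consider the two-element sets
$$Y_i=\{a\in\mathbb Z:\ 0\le a<N,\ \psi\eta_i^{-a}\in\{\chi,\chi^q\}\},$$
which satisfy $Y_{i+f}=Y_i$. For $a\in Y_i$, let $a^*\in Y_{i-1}$ give the same character. Then $pa^*-a$ is a multiple of $N$ in $(-N,pN)$, so it lies in $[0,e']$. Thus we may define $h_i(a)$ to be the least element of $Y_{i-1}$ that is at least $a/p$, and we have $0\le ph_i(a)-a\le e'$. The map $h_1\circ\dots\circ h_f$ is a nondecreasing self-map of $Y_0$, so it has a fixed point. The successive images of that point form a symmetric admissible sequence.

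For irreducible $\bar\rho_v$ we count as in [GS, §4.4]. There are $q+1$ characters $\gamma$ of $I$ with $\gamma^{q+1}=\epsilon$. The products $\prod\eta_i^{x_i}$, with $0\le x_i\le p-1$ and $x_{i+f}=e-x_i$ for $0\le i<f$, give $q$ distinct ones. So they include one of the distinct characters $\psi\chi^{-1}$ and $\psi\chi^{-q}$. Take $J=\mathbb Z/2f$ or $J=\emptyset$ accordingly. ∎

**Corollary 6.2.** *Suppose $\bar\rho_v$ is semisimple for all $v\mid p$. Then $\sigma\in W^?(\bar\rho)$ if and only if, for each $v\mid p$, either $\sigma_v$ has type I and satisfies the conditions of Theorem 6.1, or $\sigma_v$ has type II and $\bar\rho_v\cong\mu\epsilon\oplus\mu$ with $\mu|_{I_{F_v}}=\sigma_v$.*

*Proof.* By Lemma 3.3, only sufficiency in type II remains. Multiply the Kummer class of a uniformiser of $F_v$ by $p$. This gives a non-crystalline semistable extension of $1$ by $\epsilon$ with split reduction. Twist it by the Teichmüller lift of $\mu$. ∎

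The type II condition is written on inertia in [GS, Thm. 7.2]. Lemma 3.3 shows that it should be read on the decomposition group, as here.

## 7. Proof of the main theorem

### Connectedness

We now reuse the letters $K,e,d$. Let $K$ be a finite extension of $\mathbb Q_p(\zeta_p)$, with absolute ramification index $e$ and residue degree $n$, and put $d=e/(p-1)$. Let $R_K$ be the framed deformation ring for Barsotti–Tate lifts, with determinant $\epsilon$, of the trivial two-dimensional representation of $G_K$.

Such a lift has a Kisin module $M$, without descent data. The lift is *non-ordinary* if $\varphi$ is topologically nilpotent on $M/uM$. This holds if it is the restriction of a representation whose Weil–Deligne representation is irreducible. Indeed, a power of Frobenius is then scalar by Schur's lemma, so both slopes are $1/2$.

Let $\varphi$ act on $\mathbb F((u))^2$ by $u\mapsto u^p$. Kisin constructs a projective scheme $X$ parametrising tuples of lattices $(\Lambda_i)_{i\in\mathbb Z/n}$ in this space such that $\varphi(\Lambda_{i-1})$ generates a sublattice of $\Lambda_i$ of colength $e$. Reduction of Kisin modules gives a bijection from the connected components of $\operatorname{Spec}R_K[1/p]$ to those of $X$. See [K1, Cor. 2.4.10] and [G1, Lem. 2.2]. Kisin fixes the determinant only on inertia, which merely adds one formal variable because $p$ is odd.

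The next lemma is due to Kisin and Gee, as is the idea of joining points by rational curves. Hellmann [H] moves lattices towards a fixed point of Frobenius in the building, for irreducible representations. What we add is the pair $\Lambda^\pm$, which moves all the $\Lambda_i$ at once and removes the case analysis.

**Lemma 7.1.** *The non-ordinary lifts all lie on one geometrically connected component of $\operatorname{Spec}R_K[1/p]$.*

*Proof.* The argument works over any finite extension of $\mathbb F$. Put $\Omega=\mathbb F[[u]]^2$. If $\Lambda\in X$, then $\Lambda_i\subset\Omega$, since the $\varphi$-iterates of a vector with a pole are unbounded. Comparing determinants, $X$ consists of the $\varphi$-stable tuples of sublattices of $\Omega$ of colength $d$.

Let $X_b$ be the locus where every $\Lambda_i\subset u^b\Omega$. By elementary divisors, this is equivalent to $\Lambda_i\supset u^{d-b}\Omega$. Non-ordinary lifts reduce into $X_1$, because $\varphi$ is injective on $\Omega/u\Omega$.

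Suppose $1\le b<\lfloor d/2\rfloor$ and $\Lambda\in X_b$. Put
$$\Lambda_i^-=\Lambda_i\cap u^{b+1}\Omega,\qquad\Lambda_i^+=\Lambda_i+u^{d-b-1}\Omega.$$
For $m\ge1$ we have $\varphi(u^m\Omega)\subset u^{m+1}\Omega$. Taking $m=d-b-1$ and $m=b$ gives
$$\varphi(\Lambda_{i-1}^+)\subset\Lambda_i^-.$$
So every tuple of colength $d$ lattices between $\Lambda^-$ and $\Lambda^+$ lies in $X$.

If $\Lambda_i\subset u^{b+1}\Omega$, then $\Lambda_i^-=\Lambda_i^+$. Otherwise $\Lambda_i=\langle u^bx,u^{d-b}y\rangle$ for a basis $x,y$ of $\Omega$, and $\Lambda_i^-=u\Lambda_i^+$. The intermediate lattices then form a $\mathbb P^1$, which contains $\langle u^{b+1}x,u^{d-b-1}y\rangle$. Hence a product of projective lines joins $\Lambda$ to a point of $X_{b+1}$.

By induction, every point of $X_1$ is joined to $X_b$ with $b=\lfloor d/2\rfloor$. If $d$ is even, this locus is a point. If $d$ is odd, it is the product $(\mathbb P^1)^n$ of all tuples of lattices strictly between $u^{b+1}\Omega$ and $u^b\Omega$. In both cases it is connected. ∎

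### Global deformation rings

We quote two general results. The first is patching on a fixed component.

**Theorem 7.2** (Kisin). *Let $F'$ be totally real of even degree, with $\bar\rho|_{G_{F'}}$ satisfying (TW). Let $T'$ be a set of finite places not dividing $p$, of even cardinality. Assume that $\bar\rho$, $\epsilon\bmod p$ and $\xi$ are trivial locally at $T'$ and above $p$.*

*Let $\rho_0$ be a lift of determinant $\xi\epsilon$ attached to a Hilbert eigenform over $F'$ of parallel weight two. Assume the eigenform is Steinberg at $T'$, unramified elsewhere, and non-ordinary above $p$. Let $R'$ be the deformation ring for lifts of determinant $\xi\epsilon$ that are:*

- *unramified outside $T'$ and $p$;*
- *extensions of $1$ by $\epsilon$ at $T'$;*
- *on the same component of $\operatorname{Spec}R_{F'_w}[1/p]$ as $\rho_0$, for each $w\mid p$.*

*Then $R'$ is finite over $\mathcal O$, and its $\overline{\mathbb Q}_p$-points are modular.*

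Here and below, a local condition is imposed through the reduced $\mathcal O$-flat quotient of the framed deformation ring having the stated $\overline{\mathbb Q}_p$-points.

Theorem 7.2 is proved in [K1, Prop. 3.3.1, Thm. 3.4.11]; see also [G1] and [Sn, §3]. Kisin states it with the whole non-ordinary locus in place of the component. His hypothesis on residue fields serves only to identify the two, which for us is Lemma 7.1.

**Proposition 7.3** (Böckle, Khare–Wintenberger, Kisin). *Let $S$ be a finite set of finite places of $F$, containing those above $p$ and those where $\bar\rho$ ramifies. For $v\in S$ impose a local condition of determinant $\xi\epsilon$, whose ring $R_v$ has dimension $4+[F_v:\mathbb Q_p]$ if $v\mid p$, and $4$ otherwise. Then the resulting ring $R$ for deformations unramified outside $S$ has dimension at least $1$.*

This follows from [K4, Prop. 4.1.5], using (TW) and the oddness of $\bar\rho$. That result presents a power series ring over $R$ in $4|S|-1$ variables as a quotient of $(\widehat\otimes_vR_v)[[x_1,\dots,x_{g+|S|-1}]]$ by $g+[F:\mathbb Q]$ elements, for some $g$.

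**Theorem 7.4.** *Let $p>2$, and let $\bar\rho$ be modular and satisfy (TW). Then $W(\bar\rho)\subset W^?(\bar\rho)$, and every $\sigma\in W^?(\bar\rho)$ with all $\sigma_v$ of type I lies in $W(\bar\rho)$. If no $\bar\rho_v$ with $v\mid p$ is a twist of an extension of $1$ by $\epsilon$, then $W(\bar\rho)=W^?(\bar\rho)$.*

*Proof.* The inclusion follows from Lemma 3.2. The last assertion follows from the others and Lemma 3.3. So let $\sigma\in W^?(\bar\rho)$ have all its factors of type I.

*Step 1: a supercuspidal starting point.* We use a congruence to a character of a pro-$p$ group; compare [Sch, §7]. Choose $D$, $U$ and $\bar\nu$ for which $\bar\rho$ occurs in some weight, and let $\nu$ be the Teichmüller lift of $\bar\nu$. Form $U^1$ by replacing $U_v$ with $1+\Pi_v\mathcal O_{D,v}$ for each $v\mid p$.

Let $\lambda_v$ be a nontrivial character of $(1+\Pi_v\mathcal O_{D,v})/(1+\Pi_v^2\mathcal O_{D,v})$. Both $\lambda_v$ and $\nu$ are trivial on $U_v^1\cap F_v^\times$, so they are compatible. The reduction of $\lambda=\otimes\lambda_v$ is trivial, and so is the restriction of every weight to $U^1$. By (2.1), some form $\pi$ therefore contains $\lambda^{-1}$.

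A Teichmüller unit $\zeta\in\mathcal O_{D,v}^\times$ acts by conjugation on the above quotient as multiplication by $\zeta^{\pm(q_v-1)}$. So $\lambda_v$ is not invariant under conjugation, and $\dim\pi_v>1$. Hence $\rho_\pi$ has irreducible Weil–Deligne representation at each $v\mid p$.

*Step 2: local conditions.* Transfer $\pi$ to $\mathrm{GL}_2$. Let $S\supset\Sigma$ be its set of ramified places, and $T$ the set of $v\nmid p$ where it is special. Then $T$ contains all $v\in\Sigma$ not dividing $p$. We impose determinant $\xi\epsilon$ and the following conditions.

- For $v\mid p$, take the $\sigma_v$-lifts. The ring $R_v$ is nonzero by hypothesis, and has dimension $4+[F_v:\mathbb Q_p]$ by [K3, Thm. 3.3.8].
- For $v\in T$, $\rho_\pi|_{G_{F_v}}$ is an extension of a finite order character $\gamma_v$ by $\gamma_v\epsilon$. Take all such extensions. Then $\dim R_v=4$ by [K1, Cor. 2.6.7], after a twist.
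- For the other $v\in S$, take the lifts trivial on $H_v=\ker(\rho_\pi|_{I_{F_v}})$. The group $G_{F_v}/H_v$ is an extension of $\widehat{\mathbb Z}$ by a finite group. In characteristic zero, its cohomology with coefficients in $\mathrm{ad}^0$ has $h^2=0$ and $h^1=h^0$. So $R_v[1/p]$ is smooth of dimension $3$, and $\dim R_v=4$.

By Proposition 7.3, the global ring $R$ has dimension at least $1$.

*Step 3: finiteness.* By [CHT, Lem. 4.1.2], there is a solvable totally real extension $F'/F$ with arbitrarily large completions above $S$, linearly disjoint from the field cut out by $\bar\rho$ and $\zeta_p$. Choose it so that, at the places above $S$:

- $\bar\rho$, $\epsilon\bmod p$, $\xi$ and the $\gamma_v$ become trivial;
- the $\tilde\sigma_v$ and the inertial types of $\rho_\pi$ become trivial.

Follow it by a totally real quadratic extension, split above $S$ and preserving the disjointness. The degree and the number of places above $T$ are then even. So Theorem 7.2 applies to $\rho_0=\rho_\pi|_{G_{F'}}$.

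For $w\mid v\mid p$, both $\rho_\pi$ and every $\sigma_v$-lift become Barsotti–Tate and non-ordinary over $F'_w$. By Lemma 7.1 they lie on the same component. The other local conditions restrict as required by our choice of $F'$. Since the $R_v$ are reduced and flat, restriction to $G_{F'}$ defines a map $R'\to R$.

This map is finite, by the argument of [KW, Lem. 3.6]. Over $R/\mathfrak m_{R'}R$ the universal representation has finite image, so its traces are algebraic over $\mathbb F$ in every domain quotient. The traces generate $R$ topologically, so every such quotient is a finite field. Hence $R/\mathfrak m_{R'}R$ is Artinian, and $R$ is finite over $R'$.

Thus $R$ is finite over $\mathcal O$ and has dimension at least $1$. It therefore has a $\overline{\mathbb Q}_p$-point $\rho$.

*Step 4: return to $D$.* By Theorem 7.2, $\rho|_{G_{F'}}$ is modular. It is irreducible, so cyclic base change and descent [L] show that $\rho=\rho_{\pi'}$ for a cuspidal $\pi'$ of parallel weight two over $F$.

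By local-global compatibility, $\pi'$ is supercuspidal above $p$. At $v\in T$, the representation $\pi'_v$ is generic and has the same cuspidal support as $\pi_v$, so $\pi'_v\cong\pi_v$. Hence $\pi'$ transfers to a form on $D$. Since $\rho$ is a $\sigma_v$-lift at each $v\mid p$, Lemma 3.2 gives $\sigma\in W(\bar\rho)$. ∎
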